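# A short proof of the $k$-linkage theorem for semicomplete digraphs and their compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph is **$k$-linked** if it has at least $2k$ vertices and any $2k$ distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$ can be joined by vertex-disjoint paths, the $i$-th running from $x_i$ to $y_i$. Zhou, Bang-Jensen and Yan proved that a $3k$-strong semicomplete digraph with minimum out-degree at least $22k$ is $k$-linked. We give a one-page proof that needs only Menger's Theorem and a comparison of two in-degrees. We also shorten the passage to semicomplete compositions, where the out-degree bound drops from $23k$ to $22k$. The same comparison lowers the connectivity known to make an $l$-quasi-transitive digraph $k$-linked from $81k^2(l+2)^2$ to $4k^2(l+2)$.

**Keywords:** Connectivity; Linkage; Semicomplete digraph; Semicomplete composition

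**AMS subject classifications.** 05C20, 05C38, 05C40

## 1 Introduction

High connectivity provides many disjoint paths between two vertex sets, but gives no control over how their ends are paired. In what follows $k\ge2$ is an integer and "disjoint" means "vertex-disjoint". A digraph is **$k$-strong** if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. Thomassen [13] showed that no amount of strong connectivity forces a general digraph to be 2-linked.

The picture changes for **semicomplete** digraphs, in which every two vertices are adjacent, and in particular for **tournaments**, which in addition have no 2-cycles. Thomassen [12] proved that connectivity $O(k!)$ makes a tournament $k$-linked. Kühn, Lapinskas, Osthus and Patel [6] reduced this to $O(k\log k)$, and Pokrovskiy [11] to $452k$. Better constants followed in [8] and, under an out-degree condition, in [3]. Girão, Popielarz and Snyder [4] showed that connectivity $2k+1$ suffices if the minimum out-degree is at least $Ck^{31}$. Our subject is the following theorem of Zhou, Bang-Jensen and Yan, in which $\delta^+(D)$ is the **minimum out-degree** of $D$.

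**Theorem 1.1.** [14] *If a semicomplete digraph $D$ is $3k$-strong and $\delta^+(D)\ge 22k$, then $D$ is $k$-linked.*

Later, Zhou and Yan [16] obtained connectivity $2k+1$ with minimum out-degree $7k^2+36k$. Zhou and Gao [15] gave a linear connectivity bound, with a large constant, for digraphs of bounded independence number. Neither result contains Theorem 1.1, and we know of no proof of it other than the one in [14].

That proof constructs a "nearly in-dominating set" by repeated vertex deletion. It then establishes a general anchoring lemma and applies it twice, to different groups of terminals and with different forbidden sets. We remove both devices. Our set consists simply of the $3k$ non-terminal vertices of largest in-degree, and all $k$ terminals are connected to it together by greedy choices. The outline remains that of [14]: reserve out-neighbours of the terminals that send $2k$ arcs into the set, and exploit the minimality of a system of Menger paths leaving it.

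Let $H$ be a digraph with vertices $v_1,\dots,v_h$, where $h\ge2$. The **composition** $H[S_1,\dots,S_h]$ arises from disjoint digraphs $S_1,\dots,S_h$, its **parts**, by adding all arcs from $S_i$ to $S_j$ whenever $v_iv_j$ is an arc of $H$. It is a **semicomplete composition** if $H$ is semicomplete. The next result appears in [14] with $23k$ in place of $22k$.

**Theorem 1.2.** *Let $D=H[S_1,\dots,S_h]$ be a $3k$-strong semicomplete composition with $\delta^+(D)\ge22k$. If at least $2k-3$ vertices lie outside each part, then $D$ is $k$-linked.*

A semicomplete composition with arcless parts is an **extended semicomplete digraph**. A digraph is **$l$-quasi-transitive** if the ends of each path of length $l$ are adjacent, and **quasi-transitive** if this holds for $l=2$. By [2], a strong quasi-transitive digraph with at least two vertices is a semicomplete composition in which each part is a single vertex or is not strong. In a $3k$-strong digraph, at least $3k$ vertices lie outside any such part. This gives the following.

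**Corollary 1.1.** *A $3k$-strong digraph $D$ with $\delta^+(D)\ge22k$ is $k$-linked if it is extended semicomplete or quasi-transitive.*

Our last result improves the bound $81k^2(l+2)^2$ of [14]. Its proof does without the anchoring lemma of [8, 11] used there.

**Theorem 1.3.** *For $l\ge2$, every $4k^2(l+2)$-strong $l$-quasi-transitive digraph is $k$-linked.*

Section 2 fixes notation and proves the in-degree comparison. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3, respectively. Section 6 contains remarks.

## 2 Terminology and Preliminaries

### 2.1 Notation

We follow [1] and write $[k]=\{1,\dots,k\}$. Digraphs are finite and have no loops or parallel arcs. Paths and walks are directed, and their **length** is their number of arcs. If $uv$ is an arc, then $u$ **dominates** $v$. The out-neighbourhood, in-neighbourhood and in-degree of $v$ in $D$ are $N_D^+(v)$, $N_D^-(v)$ and $d_D^-(v)$. Deleting a vertex set $C$ from $D$ leaves $D\setminus C$. A **matching** from $X$ to $B$ is a set of disjoint arcs with tails in $X$ and heads in $B$.

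Throughout, $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ are disjoint $k$-sets of vertices, whose members are the **terminals**. A **linkage** is a family of disjoint $(x_i,y_i)$-paths, $i\in[k]$.

### 2.2 Key Lemmas

We need Menger's Theorem in the following form.

**Theorem 2.1.** [9] *If $U$ and $Y$ are disjoint vertex sets of size at least $k$ in a $k$-strong digraph, then there are $k$ disjoint paths from $U$ to $Y$.*

The lemma below is a variant of [14, Lemma 2.1], and both descend from Landau's argument on kings [7]. Here $q$ need not have maximum in-degree, so it will be enough to sort the vertices once. Degree orderings were used for related purposes in [10, 11].

**Lemma 2.1.** *Let $q$ be a vertex of a semicomplete digraph $G$, and let $c$ be a positive integer. Let $A\subseteq V(G)\setminus\{q\}$ consist of at least $2c$ vertices, each of in-degree at most $d_G^-(q)$. Then some $w\in A$ dominates $q$ or satisfies $|N_G^+(w)\cap N_G^-(q)|\ge c$.*

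**Proof.** Suppose that no vertex of $A$ dominates $q$. By averaging, some $w\in A$ has at least $\lceil(|A|-1)/2\rceil\ge c$ in-neighbours in $A$. Since $d_G^-(q)\ge d_G^-(w)$,
$$|N_G^-(q)\setminus N_G^-(w)|\ \ge\ |N_G^-(w)\setminus N_G^-(q)|\ \ge\ c.$$
A vertex of $N_G^-(q)\setminus N_G^-(w)$ differs from $w$ and does not dominate $w$, so it lies in $N_G^+(w)$. $\square$

## 3 Proof of Theorem 1.1

Since $|X\cup Y|=2k$, Theorem 1.1 follows from the next statement.

**Proposition 3.1.** *Let $D$ be a $3k$-strong semicomplete digraph in which every vertex has at least $20k$ out-neighbours outside $X\cup Y$. Then $D$ has a linkage.*

**Sketch of proof.** We take a shortest system of paths to $Y$ from a set $U$ of vertices of large in-degree. Lemma 2.1 supplies short routes from $X$ to the initial vertices of these paths. Such a route could meet a path only in its first three vertices, since otherwise an unused vertex of $U$ would give a shortcut. So the routes can be chosen greedily.

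**Proof.** Put $G=D\setminus(X\cup Y)$, and let $U$ consist of $3k$ vertices of largest in-degree in $G$, with ties broken arbitrarily. Let $B$ be the set of vertices of $G\setminus U$ that have at least $2k$ out-neighbours in $U$. Take a maximal matching $\{x_ia_i\mid i\in I\}$ from $X$ to $B$, and put $M=\{a_i\mid i\in I\}$.

The digraph $D\setminus(X\cup M)$ is $k$-strong. By Theorem 2.1 it contains disjoint paths $Q_1,\dots,Q_k$, where $Q_i$ runs from some $q_i\in U$ to $y_i$. Choose them so that the set $Q=\bigcup_i V(Q_i)$ is as small as possible. Let $L_t$ be the set of $t$-th vertices of these paths, so that $|L_t|\le k$. Minimality gives $Q\cap U=L_1$, and hence $Z=U\setminus Q$ has $2k$ vertices.

Each $a_i$ has at least $k$ out-neighbours in $Z$, so we can choose distinct vertices $s_i\in N_D^+(a_i)\cap Z$ for $i\in I$. For $i\notin I$, put $s_i=x_i$. For every $i\in[k]$, the set
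$$A_i=N_D^+(s_i)\setminus(X\cup Y\cup U\cup M\cup L_2)$$
has at least $20k-3k-k-k=15k$ vertices.

**Claim 3.1.** *If $w\in A_i$, then $w\notin Q$ and $N_D^+(w)\cap Q\subseteq L_1\cup L_2\cup L_3$.*

*Proof.* Some $z\in Z$ dominates $w$. Indeed, if $i\in I$, take $z=s_i$. If $i\notin I$, then $w\notin B$ because the matching is maximal. So $w$ fails to dominate one of the $2k$ vertices of $Z$, and that vertex dominates $w$.

If $w$ lay on some $Q_j$, then at least two vertices would precede it, as $w\notin U\cup L_2$. Replacing them by $z$ would make $Q$ smaller. Thus $w\notin Q$. If $w$ dominated a vertex $v$ of some $Q_j$ beyond the third, then replacing the vertices before $v$ by $z,w$ would again make $Q$ smaller. $\square$

For $i=1,\dots,k$ in turn, apply Lemma 2.1 in $G$ with $q=q_i$, $c=7k$ and $A=A_i\setminus\{w_1,\dots,w_{i-1}\}$. This is allowed because $|A|>14k$, $q_i\in U$ and $A\cap U=\emptyset$. We obtain distinct vertices $w_i\in A_i$ such that $w_i$ dominates $q_i$ or $|N_G^+(w_i)\cap N_G^-(q_i)|\ge7k$. The set
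$$F=M\cup\{s_1,\dots,s_k\}\cup\{w_1,\dots,w_k\}\cup L_1\cup L_2\cup L_3$$
has at most $6k$ vertices. Hence, for those $i$ for which $w_i$ does not dominate $q_i$, we can choose distinct vertices $b_i\in (N_G^+(w_i)\cap N_G^-(q_i))\setminus F$.

By Claim 3.1, no $w_i$ or $b_i$ lies in $Q$. Therefore the paths
$$x_i\,a_i\,s_i\,w_i\,b_i\,Q_i\quad(i\in I),\qquad\qquad x_i\,w_i\,b_i\,Q_i\quad(i\notin I),$$
with $b_i$ omitted when $w_i$ dominates $q_i$, form a linkage. $\square$

## 4 Proof of Theorem 1.2

Let $D$ be as in Theorem 1.2, and fix $X$ and $Y$.

**Case 1: for some part $S$, the set $R=V(D)\setminus V(S)$ has fewer than $3k$ vertices.**

All in-degrees and out-degrees are at least $3k$, so each vertex of $R$ has an in-neighbour and an out-neighbour in $S$. As $S$ is a part, all arcs between $R$ and $S$ are present in both directions. Thus a pair $x_i,y_i$ with ends on different sides is joined by an arc. A pair with both ends on one side is joined through any non-terminal vertex of the other side.

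Since $D$ has more than $22k$ vertices, $S$ contains more than $k$ non-terminals. Suppose that exactly $t$ pairs lie inside $S$. If $t\ge2$, then $R$ contains at least $2k-3-2(k-t)=2t-3\ge t-1$ non-terminals. Set one pair aside, taking it inside $S$ if $t\ge1$. The other $k-1$ pairs can then be joined by disjoint paths of length at most 2 that avoid this pair. These paths have at most $3k-3$ vertices in total. Deleting them leaves a strong digraph, in which we join the last pair.

**Case 2: at least $3k$ vertices lie outside each part.**

Let $D_0$ be the spanning subdigraph formed by the arcs between different parts. The following holds whichever arcs are placed inside the parts.

$(*)$ *If a $(u,v)$-walk $W$ with $u\ne v$ meets at least two parts, then $D_0$ has a $(u,v)$-path inside $V(W)$.*

To see this, cut $W$ into maximal segments that each lie in one part. Keep $u$ from the first segment, $v$ from the last, and one vertex from each other segment. By the definition of a composition, the kept vertices form a walk in $D_0$, and this walk contains the required path.

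The digraph $D_0$ is $3k$-strong. Indeed, let $|C|<3k$ and let $u,v\notin C$ be distinct. Some vertex $r\notin C$ lies outside the part containing $u$. The strong digraph $D\setminus C$ has a $(u,v)$-walk through $r$, and $(*)$ applies to this walk.

As in [14], form $D'$ from $D_0$ by adding all arcs inside the parts, except those with tail outside $Y$ and head in $Y$. Then $D'$ is semicomplete and $3k$-strong. It contains every arc of $D$ whose head is outside $Y$, so Proposition 3.1 gives a linkage in $D'$. Each path of this linkage enters $Y$ along some arc, and that arc joins two different parts. Applying $(*)$ to each path yields a linkage in $D_0$, and hence in $D$. $\square$

## 5 Proof of Theorem 1.3

As in [14], we pass to an auxiliary semicomplete digraph by means of a result of Hernández-Cruz and Galeana-Sánchez. Here $d(u,v)$ is the length of a shortest $(u,v)$-path.

**Lemma 5.1.** [5] *Let $l\ge2$, and let $u,v$ be vertices of a strong $l$-quasi-transitive digraph. If $d(u,v)\ge l$, then $d(v,u)\le l+1$.*

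**Proof of Theorem 1.3.** Let $D$ be as in the theorem, and fix $X$ and $Y$. Put $m=2k^2(l+1)+3k$. Since $k\ge2$, we have $2m<4k^2(l+2)$, so $D$ is $(2m+1)$-strong.

Define $D^*$ on $V(D)$ by letting $uv$ be an arc if, for every set $F$ of at most $m$ other vertices, $D\setminus F$ has a $(u,v)$-path of length at most $l+1$. Then $D\subseteq D^*$, and $D^*$ is semicomplete. For if $F_1$ and $F_2$ witnessed the absence of $uv$ and $vu$, then the strong $l$-quasi-transitive digraph $D\setminus(F_1\cup F_2)$ would violate Lemma 5.1.

Let $U$ consist of $k$ vertices of largest in-degree in $G=D^*\setminus(X\cup Y)$. We shall join every vertex of $X$ to every vertex of $U$. For each of the $k^2$ pairs $(x,u)\in X\times U$ in turn, apply Lemma 2.1 in $G$ with $q=u$ and $c=3k^2$ to choose a new vertex $w_{xu}\in N_D^+(x)\setminus(X\cup Y\cup U)$. There are always at least $16k^2-3k-k^2\ge2c$ candidates.

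Whenever $w_{xu}$ does not dominate $u$ in $G$, choose $b_{xu}\in N_G^+(w_{xu})\cap N_G^-(u)$ outside $U$ and different from all other chosen vertices. This is possible because $k+2k^2<c$. We now have $k^2$ paths in $D^*$ of the form $xw_{xu}u$ or $xw_{xu}b_{xu}u$, and the first arc of each lies in $D$.

Replace the other arcs, at most $2k^2$ in number, one at a time by paths of $D$ of length at most $l+1$. Choose the interior of each new path to avoid $X\cup Y\cup U$ and all vertices used so far. The definition of $D^*$ permits this, since these vertices never number more than $3k+2k^2+2k^2l=m$. We obtain an $(x,u)$-path $P_{xu}$ in $D$ for each $(x,u)\in X\times U$. The interiors of these paths are disjoint and avoid $X\cup Y\cup U$.

Deleting $X$ and these interiors removes at most $m$ vertices, and so leaves a $k$-strong digraph. By Theorem 2.1 it contains disjoint paths $Q_1,\dots,Q_k$, where $Q_i$ runs from some $q_i\in U$ to $y_i$. The paths $P_{x_iq_i}Q_i$, $i\in[k]$, form a linkage. $\square$

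## 6 Remarks

The cases in Section 4 are separated by the sizes of the parts, whereas [14] separates $h=2$ from $h\ge3$. The condition $h\ge3$, under which [14, Lemma 2.3] is stated, does not by itself ensure that $D_0$ keeps the connectivity of $D$. For example, the complete digraph on $n\ge4$ vertices is a composition with parts of orders $1$, $1$ and $n-2$, and its $D_0$ is not 3-strong. Case 1 covers this situation. The bound $2k-3$ in Theorem 1.2 cannot be lowered; see [14, Proposition 6.2].

In Section 3, the connectivity $3k$ pays for $X$, for $M$ and for the $k$ Menger paths. It cannot be replaced by $2k+1$ while the out-degree bound stays linear. Indeed, for $k\ge42$, Zhou and Yan [16] constructed $(2k+1)$-strong tournaments with minimum out-degree at least $(k^2+11k)/26$ that are not $k$-linked. One may ask whether, for each $\varepsilon>0$, connectivity at least $(2+\varepsilon)k$ suffices together with minimum out-degree at least $C_\varepsilon k$.
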